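\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\Gamma}
\newcommand{\HT}{H^*_T}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hilb}{Hilb}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{GKM graphs and face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

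\begin{abstract}
Maeda, Masuda and Panov proved that the equivariant cohomology of a
torus graph is the face ring of a simplicial poset. We extend this
theorem to all \emph{GKM graphs}, with no further assumption on
independence, complexity or realisability. The cohomology ring is
generated by \emph{generalised Thom classes} of faces, it is defined
by quadratic \emph{straightening relations}, and it has a basis of
monomials supported on chains of faces. This holds over the
rationals, and over the integers for unimodular labels. For
orientable graphs of complexity one the ring depends on the face
poset only; in general position this gives the \emph{sponge algebra}
sought by Ayzenberg and Masuda. Examples show that the dependence on
the poset alone fails in complexity two, and that the integral
statement fails without unimodularity.
\end{abstract}

\maketitle

\section{Introduction}
Let a torus $T$ of dimension $r$ act effectively on a closed
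orientable $2n$-manifold with no odd cohomology. Suppose that the
fixed points are isolated and that the weights at each of them are
pairwise linearly independent. By the theorem of Goresky, Kottwitz
and MacPherson~\cite{gkm}, the rational equivariant cohomology is
then determined by an $n$-valent graph $\G$ whose edges are labelled
by the weights. Guillemin and Zara~\cite{gz} axiomatised these
\emph{GKM graphs} and their cohomology rings $\HT(\G)$. The ring is
defined by congruences, as a subring in a product of polynomial
rings, and this definition provides neither generators nor relations.
The number $n-r$ is the \emph{complexity} of the graph, and the graph
is \emph{$j$-independent} if any $j$ labels at a vertex are linearly
independent.

In complexity zero, generators and relations were found by Maeda,
Masuda and Panov~\cite{mmp}, building on~\cite{mp}. For a \emph{torus
graph}, the ring $\HT(\G)$ is generated by the Thom classes $\tau_F$
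of faces, subject to the relations
\begin{equation}\label{emmp}
  \tau_G\tau_H=\tau_{G\vee H}\sum_E\tau_E,
\end{equation}
where $E$ runs over the components of $G\cap H$. This is Stanley's
face ring of a simplicial poset~\cite{st}.

Later work in positive complexity has proceeded by extending the
given graph to a torus graph, and then dividing its face ring by
linear forms. Ayzenberg, Masuda and Solomadin~\cite{ams} treated
certain manifolds of complexity one with bipartite graphs. Goertsches
and Solomadin~\cite{gs1,gs2} completed this argument and covered all
$4$-independent GKM manifolds which are Hamiltonian or have
complexity one. Solomadin~\cite{so2} added the $4$-independent
manifolds of complexity two, and those of complexity three for which
the $2$-skeleton of the orbit space has finite fundamental group. The
coefficients are rational, or integral if the stabilisers are
connected. All these results require both $4$-independence and a
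manifold. The method does not apply in general, since there are
abstract graphs of arbitrarily high independence with no
extension~\cite{so1}.

Our main result, Theorem~\ref{tmain}, describes $\HT(\G)$ by
generators and relations for \emph{every} GKM graph, under the same
convention on coefficients. Pairwise independence is enough, the
complexity is arbitrary, and the graph need not come from a manifold,
be orientable, or have free cohomology. The value of a Thom class at
a vertex is a product of distinct labels. In Section~\ref{sthom} we
allow linear combinations of such products, and obtain for each face
$F$ a free module $\T(F)$ of finite rank, whose elements we call
\emph{generalised Thom classes}. In Section~\ref{sring} we prove that
they generate $\HT(\G)$. The defining relations have the shape
of~\eqref{emmp}: they rewrite $\T(G)\cdot\T(H)$ in terms of the
products $\T(G\vee H)\cdot\T(E)$ with $E\subset G\cap H$. We also
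obtain an additive basis of monomials supported on chains of faces.
For a torus graph $\T(F)=\Z\tau_F$, and we recover the theorem
of~\cite{mmp}.

The proof rests on a decomposition of the polynomial ring over the
flats of a list of linear forms, which we review in
Section~\ref{sprod}. Over a field, this decomposition and the
associated bases are known in several forms from hyperplane
arrangements and zonotopal algebra, see~\cite{bv,dp,hr,be}. Our
observation is that the decompositions at two adjacent vertices of a
GKM graph agree modulo the label of the edge, and therefore glue. For
manifolds, the resulting additive splitting is an algebraic
counterpart of Duflot's filtration~\cite{du}.

In Section~\ref{scyc} we identify the top degree part of $\T(F)$ with
a homology group of the face poset. For a manifold, we also identify
the whole of $\T(F)$ with the cohomology of the open face of the
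orbit space. Section~\ref{sone} deals with orientable graphs of
complexity one, for which the ring $\HT(\G)$ turns out to depend only
on the face poset (Theorem~\ref{tposet}). In general position the
proper faces form a \emph{sponge}~\cite{ay}. Ayzenberg and
Masuda~\cite[\S1]{am} suggested that the equivariant cohomology
should be a ``sponge algebra'', given combinatorially by generators
and relations. Theorem~\ref{tsponge} provides this algebra for all
$n\ge3$, including the cases $n=3,4$, where $4$-independence is
impossible.

One might hope for a description that is combinatorial in every
complexity, or valid over $\Z$ for arbitrary labels. In the last
section we show that neither holds. In complexity two the face poset
does not even determine the rank of $H^2_T(\G)$. Over $\Z$, graphs
which are not unimodular may require ring generators whose degree is
not bounded by any fixed multiple of the valence. The latter examples
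are abstract graphs. For manifolds with disconnected stabilisers we
obtain a presentation only after inverting finitely many primes.

\section{GKM graphs and equivariant cohomology}\label{sgkm}
Let $\kk$ be a principal ideal domain, possibly a field. Put
$V=H^2(BT;\kk)\cong\kk^r$ and $S=H^*(BT;\kk)=\Sym V$. Throughout the
paper \emph{degree} means polynomial degree, which is half of the
cohomological one. The sign $\subset$ allows equality.

Let $\G$ be a finite connected $n$-valent graph without loops;
multiple edges are allowed. We write $X_p$ for the set of oriented
edges starting at a vertex $p$, and $\bar e$ for the reverse of~$e$.

\begin{defi}
A \emph{GKM graph} over $\kk$ is such a graph together with non-zero
labels $\alpha_e\in V$ on the oriented edges, satisfying the
following conditions:
\begin{itemize}
\item[(a)] $\alpha_{\bar e}$ is a unit multiple of $\alpha_e$;
\item[(b)] the labels at each vertex span $V$ and are pairwise
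linearly independent;
\item[(c)] for each edge $e$ from $p$ to $q$ there is a bijection
$\theta_e\colon X_p\to X_q$ such that $\alpha_{\theta_e(f)}$ is
congruent modulo $\alpha_e$ to a unit multiple of $\alpha_f$, for all
$f\in X_p$.
\end{itemize}
The graph is \emph{unimodular} if every set of labels at a vertex
spans a direct summand of~$V$. Its \emph{equivariant cohomology}
$\HT(\G)$ is the graded $S$-algebra of functions $g$ from the
vertices to $S$ such that $g(p)\equiv g(q)\bmod\alpha_e$ for each
edge $e$ from $p$ to~$q$. We refer to these functions as
\emph{classes}.
\end{defi}

This definition includes the signed graphs of~\cite{gz}, the unsigned
graphs of~\cite{gs2}, and the torus graphs of~\cite{mmp}. Over a
field, unimodularity is automatic. Torus graphs are unimodular
over~$\Z$. Any GKM graph over $\Z$ becomes unimodular after inverting
the non-zero determinants of $r$ labels at a vertex. In
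Sections~\ref{sthom}--\ref{sone} all graphs are assumed unimodular.

\begin{exam}
A \emph{GKM manifold} is a closed connected orientable manifold $M$
with $H^{odd}(M;\kk)=0$ and an effective $T$-action, whose fixed
point set is finite and non-empty, with pairwise independent weights
at each fixed point. Assume that $\kk=\Q$, or that $\kk=\Z$ and all
stabilisers are connected. Then the fixed points and the invariant
$2$-spheres form a unimodular GKM graph~$\G$. We have
$\HT(M)\cong\HT(\G)$ and $H^*(M)\cong\HT(\G)/V\HT(\G)$,
see~\cite{gkm,fp}.
\end{exam}

\section{Products of linear forms}\label{sprod}
Here we work at a single vertex. Let $X$ be a finite list of non-zero
vectors $\alpha_e\in V$ such that the span $\spn A$ of every sublist
$A\subset X$ is a direct summand of~$V$. These spans are the
\emph{flats} of~$X$. A vector lies in a flat as soon as a non-zero
multiple of it does. For a flat $W$ put
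$X_W=\{e\in X\colon\alpha_e\in W\}$, and let $X/W$ be the list of
images in $V/W$ of the remaining vectors. This is a list of the same
kind, and its flats are the $U/W$ for flats $U\supset W$.

For $A\subset X$ put
\[
  m_A=\prod_{e\in X\setminus A}\alpha_e,
\]
and let $\T_W(X)\subset S$ be the $\kk$-span of all $m_A$ with
$\spn A=W$. We shall use two identities:
\begin{align}
  m_Am_C&=m_{A\cap C}\,m_{A\cup C},\label{eexch}\\
  v\,m_A&=\sum_{e\in A}\lambda_e\,m_{A\setminus e}
  \qquad\text{if }v=\sum_{e\in A}\lambda_e\alpha_e.\label{elin}
\end{align}
Given a total order on $X$ and an independent sublist $B$, let
$\overline B$ consist of those $e\in X$ for which $\alpha_e$ lies in
the span of $\{b\in B\colon b\le e\}$. A \emph{transversal} for $W$
is a family of homogeneous elements of $S$ whose images form a
$\kk$-basis of $S/WS=\Sym(V/W)$.

The next lemma is essentially known (compare~\cite{bv,dp,be}). We
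prove it because we need it over $\kk$ and for arbitrary
transversals.

\begin{lemm}\label{lloc}
{\rm(a)} For any order on $X$, the products $m_{\overline B}$, where
$B\subset X$ runs over the bases of $W$, form a basis of $\T_W(X)$.

{\rm(b)} Choose a transversal $\Sigma_W$ for each flat. Then every
$g\in S$ is uniquely a finite sum
\[
  g=\sum_W\sum_{s\in\Sigma_W}s\,t_{W,s},\qquad t_{W,s}\in\T_W(X).
\]
If $m_A$ divides $g$, then only flats $W\subset\spn A$ occur.
\end{lemm}
\begin{proof}
Given $A\subset X$, let $B$ consist of the elements of $A$ which are
not in the span of the preceding elements of~$A$. This is the unique
independent sublist with $B\subset A\subset\overline B$. Suppose that
there is an element $e\in\overline B\setminus A$, and write
$\alpha_e=\sum\lambda_b\alpha_b$ with $b\in B$, $b<e$. Then
\[
  m_A=\alpha_e\,m_{A\cup e}=\sum\lambda_b\,m_{(A\cup e)\setminus b}.
\]
If $\lambda_b\ne0$, the list $(A\cup e)\setminus b$ has the same span
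and size as $A$, and the sum of its positions in $X$ is larger.
Repeating this step, we see that the products in~(a) span $\T_W(X)$.

Let $W=\spn A$. Modulo $WS$, any polynomial is a linear combination
of members of $\Sigma_W$. Hence, by~\eqref{elin}, any element of
$Sm_A$ is a linear combination of the $s\,m_A$, $s\in\Sigma_W$, plus
an element of $\sum_{e\in A}Sm_{A\setminus e}$. Induction on $|A|$
gives an expansion as in~(b) for every $g\in Sm_A$, involving only
flats contained in~$\spn A$.

Since $m_X=1$, the module $S$ is spanned by the homogeneous elements
$s\,m_{\overline B}$, where $B$ is independent and
$s\in\Sigma_{\spn B}$. The generating function of their degrees is
\[
  \sum_B\frac{t^{|X|-|\overline B|}}{(1-t)^{r-|B|}}
  =\frac1{(1-t)^r}\sum_B\sum_{B\subset A\subset\overline B}
  (1-t)^{|A|}t^{|X|-|A|}=\frac1{(1-t)^r}.
\]
So in each degree their number equals the rank of~$S$. They therefore
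form a basis, which proves both statements.
\end{proof}

\begin{lemm}\label{lred}
Let $U$ and $W=\spn A$ be flats.

{\rm(a)} Reduction modulo $W$ maps $\T_U(X)$ onto $\T_{U/W}(X/W)$ if
$W\subset U$, and to zero otherwise.

{\rm(b)} The kernel $\T_U(X)\cap WS$ is spanned by the $m_C$ with
$\spn C=U$ and $A\not\subset C$.
\end{lemm}
\begin{proof}
The image of $m_C$ is zero unless $X_W\subset C$. In that case it is
the product $m_{C\setminus X_W}$ for the list $X/W$. This proves~(a),
and also~(b) when $W\not\subset U$.

Let $W\subset U$. Order $X$ so that a basis $A_0\subset A$ of $W$
comes first, followed by the rest of~$X_W$. Let $B\subset X$ be a
basis of~$U$. If $A_0\subset B$, then $\overline B$ is the union of
$X_W$ and $\overline{B\setminus A_0}$, the latter taken in $X/W$. By
Lemma~\ref{lloc}~(a), these $m_{\overline B}$ map bijectively onto a
basis of $\T_{U/W}(X/W)$. If $A_0\not\subset B$, then
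$A_0\not\subset\overline B$, because no element of $A_0$ is in the
span of its predecessors. These $m_{\overline B}$ map to zero, and so
they span the kernel.
\end{proof}

\begin{lemm}\label{lstr}
Fix a flat $U$. For each flat $W\subset U$ let $L_W\subset\T_U(X)$ be
a submodule which maps onto $\T_{U/W}(X/W)$. If $\spn{A\cup C}=U$,
then
\[
  m_Am_C\in\sum_{D\subset A\cap C}m_D\,L_{\spn D}.
\]
\end{lemm}
\begin{proof}
We use induction on $|A\cap C|$. By~\eqref{eexch} we may assume that
$A\subset C$, so that $\spn C=U$. By Lemma~\ref{lred}, $m_C$ is the
sum of an element of $L_{\spn A}$ and a linear combination of
products $m_{C'}$ with $\spn{C'}=U$ and $A\not\subset C'$. Since
$|A\cap C'|<|A|$, the induction hypothesis applies to each
$m_Am_{C'}$.
\end{proof}

\section{Faces and generalised Thom classes}\label{sthom}
For a submodule $W\subset V$, let $\G_W$ be the subgraph formed by
all vertices and by the edges with labels in~$W$. A \emph{face} of
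$\G$ is a connected component of some~$\G_W$. For a manifold, faces
correspond to the components of fixed point sets of subtori. For a
torus graph they are the faces of~\cite{mmp}.

Let $F$ be a face, and let $X_p(F)$ be the set of its edges at
$p\in F$. If $e$ is an edge of $F$ from $p$ to $q$, then
condition~(c) shows that $\theta_e$ maps $X_p(F)$ onto $X_q(F)$, and
that the labels of these two sets have the same span. Hence $F$ is
regular, of valence $n_F$ say, and the flat $W_F=\spn{X_p(F)}$ does
not depend on~$p$. We denote its rank by~$r_F$. For the same reason,
the list $X_p/W_F$ does not depend on $p\in F$, up to order and unit
factors.

A face $F$ is a component of $\G_{W_F}$. Therefore $F\mapsto W_F$
identifies the poset of faces containing $p$ with the poset of flats
of~$X_p$. Vertices, edges and $\G$ itself are faces, and so are the
components of an intersection of faces. If $G\cap H\ne\varnothing$,
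there is a smallest face $G\vee H$ containing $G$ and $H$, and
$W_{G\vee H}=W_G+W_H$.

For a class $g$, the residue of $g(p)$ modulo $W_F$ is the same for
all $p\in F$. This defines a ring homomorphism
\[
  \rho_F\colon\HT(\G)\longrightarrow\Sym(V/W_F).
\]
For faces $E\subset F$ we put
\[
  \T(F/E)=\T_{W_F/W_E}(X_p/W_E)\subset\Sym(V/W_E),\qquad p\in E.
\]

\begin{defi}
A \emph{generalised Thom class} of a face $F$ is a class $a$ such
that $a(p)\in\T_{W_F}(X_p)$ for $p\in F$, and $a(p)=0$ for
$p\notin F$. These classes form a graded $\kk$-module~$\T(F)$.
\end{defi}

By Lemma~\ref{lred}~(a), the congruences along edges outside $F$ hold
automatically. Thus
\begin{equation}\label{eker}
  \T(F)=\ker\Bigl(\bigoplus_{p\in F}\T_{W_F}(X_p)\longrightarrow
  \bigoplus_{e\subset F}\T(F/e)\Bigr),
\end{equation}
where the map takes the difference of the reductions at the two ends
of an edge. Lemma~\ref{lloc}~(a) gives explicit finite bases for the
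source and the target.

The module $\T(F)$ is free of finite rank, and lives in degrees from
$n-n_F$ to $n-r_F$. Its lowest part is generated by the \emph{Thom
class} $\tau_F$. The value $\tau_F(p)$, $p\in F$, is the product of
the labels in $X_p\setminus X_p(F)$, multiplied by a unit so that its
residue modulo $W_F$ does not depend on~$p$. Indeed, along an edge
$e$ of $F$ two such values agree modulo $\alpha_e$ up to a unit. This
unit is $1$, because their common residue modulo $W_F$ is non-zero.
After division by $\tau_F$, the system~\eqref{eker} involves only the
labelled graph $F$ and polynomials of degree at most its
complexity~$n_F-r_F$.

A \emph{transversal} for $F$ is a family of homogeneous classes whose
images under $\rho_F$ form a basis of $\Sym(V/W_F)$. For instance, we
may take a suitable family of constant classes containing~$1$.

\begin{theo}\label{tdec}
Choose a transversal $\Sigma_F$ for each face. Then every
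$g\in\HT(\G)$ is uniquely a finite sum
\[
  g=\sum_F\sum_{s\in\Sigma_F}s\,t_{F,s},\qquad t_{F,s}\in\T(F).
\]
\end{theo}
\begin{proof}
For $p\in F$ the polynomials $s(p)$, $s\in\Sigma_F$, form a
transversal for~$W_F$. Lemma~\ref{lloc} gives a unique expansion
\begin{equation}\label{eatp}
  g(p)=\sum_{F\ni p}\sum_{s\in\Sigma_F}s(p)\,t_{F,s}(p),
  \qquad t_{F,s}(p)\in\T_{W_F}(X_p).
\end{equation}
Put $t_{F,s}(p)=0$ for $p\notin F$. It remains to check that the
functions $t_{F,s}$ are classes.

Let $e$ be an edge from $p$ to~$q$. If $e$ is not in $F$, then both
$t_{F,s}(p)$ and $t_{F,s}(q)$ vanish modulo $\alpha_e$, by
Lemma~\ref{lred}~(a). So the reduction of~\eqref{eatp} modulo
$\alpha_e$ involves only the faces containing~$e$. By the same lemma,
this reduction is the expansion of Lemma~\ref{lloc}~(b) for the list
$X_p/W_e$. Now do the same at~$q$. The two lists agree up to order
and units, the reduced transversals coincide, and
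$g(p)\equiv g(q)$. The uniqueness of the expansion gives
$t_{F,s}(p)\equiv t_{F,s}(q)\bmod\alpha_e$ for all $F\supset e$.
\end{proof}

Taking transversals which contain $1$, we see that the sum
$\T=\sum_F\T(F)$ is direct. Moreover, $\T$ consists of all classes
whose value at each vertex is a linear combination of products of
distinct labels at that vertex. In particular,
$W_F\cdot\T(F)\subset\T$ by~\eqref{elin}.

\begin{coro}\label{cmod}
The Hilbert series of $\HT(\G)$ is
\[
  \sum_F\frac{\Hilb(\T(F);t)}{(1-t)^{r-r_F}},
\]
and $\HT(\G)/V\HT(\G)\cong\T\big/\sum_FW_F\cdot\T(F)$ as graded
$\kk$-modules.
\end{coro}
\begin{proof}
The first statement is immediate. Let $N$ be the quotient of the
$S$-module $S\otimes\T$ by the relations $v\otimes a=1\otimes va$ for
$v\in W_F$ and $a\in\T(F)$. By induction on the degree of the first
factor, $N$ is spanned by the elements $s\otimes a$ with $a\in\T(F)$
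and $s$ in a fixed constant transversal for~$F$. So $N\to\HT(\G)$ is
an isomorphism by Theorem~\ref{tdec}. Now reduce modulo~$V$.
\end{proof}

\begin{lemm}\label{lonto}
We have $\rho_E(\T(F))=\T(F/E)$ if $E\subset F$, and
$\rho_E(\T(F))=0$ otherwise.
\end{lemm}
\begin{proof}
In view of Lemma~\ref{lred}~(a), only the surjectivity needs a proof.
Lift an element $h\in\T(F/E)$ to a constant class $g\in S$, and
expand $g$ using transversals which contain~$1$. Applying $\rho_E$,
we obtain the expansion of Lemma~\ref{lloc}~(b) for $h$ and the list
$X_p/W_E$, $p\in E$. Its uniqueness gives $h=\rho_E(t_{F,1})$.
\end{proof}

\section{Face rings}\label{sring}
For each pair of faces $E\subset F$, choose a set of homogeneous
elements $\B(F/E)\subset\T(F)$ which $\rho_E$ maps bijectively onto a
basis of $\T(F/E)$. This is possible by Lemma~\ref{lonto}. Choose
also a homogeneous basis $\B(F/\varnothing)$ of $\T(F)$. If
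$F\ne\G$, all these elements have positive degree. Each set
$\B(\G/E)$, including $\B(\G/\varnothing)$, has one element of degree
zero, which we take to be~$1$. Note that $\B(\G/\G)=\{1\}$.

Let $E$ be a face or the empty set. Consider the sequences
$(b_1,\ldots,b_m)$, $m\ge0$, of elements of positive degree such that
\[
  b_j\in\B(F_j/F_{j-1}),\qquad
  E=F_0\subset F_1\subset\ldots\subset F_m.
\]
In this section $\Sigma_E$ denotes the family of products
$b_1\cdots b_m$ indexed by these sequences. We call the members of
$\Sigma_\varnothing$ \emph{standard monomials}.

\begin{prop}\label{pbasis}
For every face $E$ the family $\Sigma_E$ is a transversal for~$E$.
The standard monomials form a $\kk$-basis of $\HT(\G)$.
\end{prop}
\begin{proof}
We have $\Sigma_\G=\{1\}$. The family $\Sigma_E$ consists of the
products $bs$, where $F\supset E$, $b\in\B(F/E)$ and $s\in\Sigma_F$;
the empty sequence corresponds to $F=\G$ and $b=1$.

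We prove the first statement in degree $d$, for all $E$ at once, by
induction on~$d$. If $F\ne\G$ and $bs$ has degree $d$, then
$\deg s<d$. By the induction hypothesis, the members of $\Sigma_F$ of
degree less than $d$ can be completed to a transversal for $F$ by
classes of degree at least~$d$. Lemma~\ref{lloc}~(b) for the list
$X_p/W_E$, $p\in E$, now shows that the elements $\rho_E(bs)$ of
degree $d$ form a basis in that degree. The second statement follows
from the first one and Theorem~\ref{tdec}.
\end{proof}

\begin{prop}\label{pstr}
For $a\in\T(G)$ and $b\in\T(H)$ there are unique elements
$z_{E,w}(a,b)\in\T(E)$ such that
\begin{equation}\label{estr}
  ab=\sum_{E\subset G\cap H}\ \sum_{w\in\B((G\vee H)/E)}
  z_{E,w}(a,b)\,w,
\end{equation}
where $E$ runs over all faces contained in $G\cap H$. If $a$ and $b$
are homogeneous and $\rho_G(b)=0$, then each non-zero $z_{E,w}(a,b)$
is homogeneous of degree greater than $\deg a$.
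\end{prop}
\begin{proof}
If $G\cap H=\varnothing$, both sides are zero. Otherwise, expand $ab$
by Theorem~\ref{tdec}, using the transversals $\Sigma_E$. Note that
$\Sigma_E$ contains $\B((G\vee H)/E)$ whenever $E\subset G\vee H$. We
have to show that the terms not listed in~\eqref{estr} vanish, and
this can be checked in~\eqref{eatp} at each vertex~$p$.

If $p\notin G\cap H$, then $(ab)(p)=0$, and all terms vanish. Let
$p\in G\cap H$. Then $(ab)(p)$ is a linear combination of products
$m_Am_C$ with $\spn A=W_G$ and $\spn C=W_H$. Apply Lemma~\ref{lstr}
with $U=W_{G\vee H}$, taking for $L_{W_E}$ the span of the values at
$p$ of the elements of $\B((G\vee H)/E)$. The result is an expansion
of the form~\eqref{eatp} which has only the required terms.

If $a$ is homogeneous, we may assume that $\deg m_A=\deg a$. If
$\rho_G(b)=0$, then for each $A$ we can write $b(p)$ using only
products $m_C$ with $A\not\subset C$, by Lemma~\ref{lred}~(b). Then
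$\deg m_D>\deg m_A$ for all $D\subset A\cap C$, which proves the last
statement.
\end{proof}

\begin{rema}
The proof is constructive. The value of $z_{E,w}(a,b)$ at $p$ is
obtained by the rewriting process of Lemma~\ref{lstr}, which uses
only the labels and the values of the given classes at~$p$. The
elements $z_{E,w}(a,b)$ are bilinear in $a$ and~$b$.
\end{rema}

For $a\in\T$, let $[a]$ be the corresponding linear element of the
polynomial ring $\Sym\T$, graded by $\deg[a]=\deg a$.

\begin{defi}
The \emph{face ring} $\kk[\G]$ of a GKM graph is the quotient of
$\Sym\T$ by the relation $[1]=1$ and the \emph{straightening
relations}
\[
  [a][b]=\sum_{E\subset G\cap H}\ \sum_{w\in\B((G\vee H)/E)}
  [z_{E,w}(a,b)]\,[w],
\]
where $G,H$ run over all faces, and $a,b$ over bases of $\T(G)$
and~$\T(H)$.
\end{defi}

\begin{lemm}\label{lrew}
Let $I$ be an ideal which contains $[1]-1$ and lies in the kernel of
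the homomorphism $\Sym\T\to\HT(\G)$, $[a]\mapsto a$. Suppose that for
all homogeneous $a\in\T(G)$ and $b\in\T(H)$ with $\rho_G(b)=0$, the
product $[a][b]$ is congruent modulo $I$ to a linear combination of
products $[a'][b']$ of homogeneous generalised Thom classes with
$\deg a'>\deg a$. Then $(\Sym\T)/I\to\HT(\G)$ is an isomorphism.
\end{lemm}
\begin{proof}
By Proposition~\ref{pbasis}, it is enough to show that the quotient
is spanned by the products $[b_1]\cdots[b_m]$ corresponding to
standard monomials. Consider a product $[a_1]\cdots[a_m]$ with
homogeneous $a_j\in\T(F_j)$. For fixed $m$ we use descending
induction on the sequence
$(\deg a_1,\ldots,\deg a_m)\in\{0,\ldots,n\}^m$, ordered
lexicographically.

Expand $a_1$ in the basis $\B(F_1/\varnothing)$. For $j\ge2$, use
Lemma~\ref{lonto} to write $a_j=l_j+c_j$, with both terms in
$\T(F_j)$ and of the same degree, where $\rho_{F_{j-1}}(c_j)=0$. Here
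$l_j$ is a linear combination of elements of $\B(F_j/F_{j-1})$ if
$F_{j-1}\subset F_j$, and $l_j=0$ otherwise. Now multiply out.

A term containing no $c_j$ becomes standard after deleting the
factors $[1]$, which can occur only at its end. In a term containing
some $c_j$, apply the assumption to the factors in positions $j-1$
and~$j$. This yields products of $m$ factors with lexicographically
larger degree sequences.
\end{proof}

\begin{theo}\label{tmain}
Let $\G$ be any GKM graph over a field $\kk$, or a unimodular GKM
graph over a principal ideal domain~$\kk$. Then $\HT(\G)$ is
isomorphic to the face ring $\kk[\G]$. That is, $\HT(\G)$ is
generated as a $\kk$-algebra by the generalised Thom classes of
faces, and~\eqref{estr} is a complete set of relations. The standard
monomials form an additive basis.
\end{theo}
\begin{proof}
By Proposition~\ref{pstr}, the defining ideal of $\kk[\G]$ satisfies
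the assumptions of Lemma~\ref{lrew}. The last statement is
Proposition~\ref{pbasis}.
\end{proof}

\begin{exam}
1. Let $\G$ be a torus graph. Then $n_F=r_F$ for every face. Hence
$\T(F)=\Z\tau_F$, and we may take $\B(F/E)=\{\tau_F\}$.
By~\eqref{eexch}, relation~\eqref{estr} becomes~\eqref{emmp}, and
Theorem~\ref{tmain} becomes the theorem of~\cite{mmp}.

2. Let $\G$ have two vertices $p,q$ and three edges $e_1,e_2,e_3$,
with labels $y_1,y_2,y_3$ spanning $\Z^2$ and summing to zero. This
is the graph of $G_2/SU(3)$. We have $\T(\G)=\Z\oplus V$, and
$\tau_{e_1}$ is the constant class $y_2y_3$, etc. Normalise the Thom
classes of vertices by $\tau_p(p)=\tau_q(q)=y_1y_2y_3$. Then
$\tau_{e_1}\tau_{e_2}=y_3(\tau_p+\tau_q)$. Here the generalised Thom
class $y_3$ of $e_1\vee e_2=\G$ takes the place of $\tau_{G\vee H}$.
\end{exam}

\section{Cycles and orbit spaces}\label{scyc}
In this section and the next, $\kk$ is a subring of~$\Q$. An
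\emph{orientation} of $\G$ is a choice of a unit multiple
$\varepsilon_p$ of $\prod_{e\in X_p}\alpha_e$ at each vertex, such
that $\alpha_e^2$ divides $\varepsilon_p+\varepsilon_q$ for each edge
$e$ from $p$ to $q$ (compare~\cite{mmp,gkz}). Signed graphs are
orientable. So are the graphs of GKM manifolds, with $\varepsilon_p$
the equivariant Euler class of the tangent space. In an oriented
graph, $g(p)\equiv g(q)\bmod\alpha_e$ if and only if
\begin{equation}\label{epole}
  \frac{g(p)}{\varepsilon_p}+\frac{g(q)}{\varepsilon_q}
  \quad\text{has no pole along }\alpha_e=0.
\end{equation}

We need the following result of Orlik and Solomon (see~\cite{os}
and~\cite[Ch.~3 and~\S4.5]{ot}). Let $Y$ be a finite list of non-zero
linear functions spanning the dual of a rational vector space of
dimension $j\ge1$. Let $\Omega(Y)$ be the $\kk$-span of the forms
$d\log\beta_1\wedge\ldots\wedge d\log\beta_j$, where
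$\beta_1,\ldots,\beta_j\in Y$ are independent. Send such a form to
\[
  \sum_\sigma\sgn\sigma\,\bigl(\spn{\beta_{\sigma(1)}},\,
  \spn{\beta_{\sigma(1)},\beta_{\sigma(2)}},\,\ldots,\,
  \spn{\beta_{\sigma(1)},\ldots,\beta_{\sigma(j-1)}}\bigr),
\]
where $\sigma$ runs over the permutations of $1,\ldots,j$. This
defines an isomorphism $\zeta$ from $\Omega(Y)$ onto the module of
reduced $(j-2)$-cycles in the order complex of non-zero proper flats.
Let $j\ge2$ and $\beta\in Y$. The formula shows that the terms of
$\zeta(\phi)$ starting with $\spn\beta$, with this first entry
deleted, add up to the image under $\zeta$ of the residue of $\phi$
along $\beta=0$.

Let $\partial F$ be the order complex of the poset of faces strictly
contained in~$F$. It has dimension $r_F-1$.

\begin{prop}\label{pcyc}
Let $\G$ be oriented. The part of $\T(F)$ of degree $n-r_F$ is
isomorphic to $\widetilde H_{r_F-1}(\partial F;\kk)$. If a class $a$
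corresponds to a cycle $z$, and $E\subsetneq F$ is a vertex or an
edge, then $\rho_E(a)=0$ if and only if $E$ occurs in no simplex
of~$z$.
\end{prop}
\begin{proof}
Put $j=r_F$. The case $j=0$ is trivial. Choose a generator $\omega$
of $\Lambda^jW_F$, regarded as a constant differential form. By
unimodularity, the map
\[
  a(p)\longmapsto\phi_p=a(p)\,\omega/\varepsilon_p
\]
identifies the part of $\T_{W_F}(X_p)$ of degree $n-j$ with
$\Omega(X_p(F))$. By~\eqref{epole}, a collection $(a(p))_{p\in F}$
lies in $\T(F)$ if and only if, for each edge $e$ of $F$ from $p$ to
$q$, the residues of $\phi_p$ and $\phi_q$ along $\alpha_e=0$ add up
to zero.

A $(j-1)$-chain in $\partial F$ is uniquely a sum of cones
$z=\sum_pp*c_p$, where $c_p$ is a chain in the link of~$p$. This link
is the order complex of non-zero proper flats of $X_p(F)$. We have
$\partial z=\sum c_p-\sum p*\partial c_p$. So $z$ is a cycle if and
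only if each $c_p$ is a cycle, say $c_p=\zeta(\phi_p)$, and
$\sum c_p=0$. For $j\ge2$, collect the terms of the last sum
according to the edge $e$ with which they start. Since $e$ has
exactly two vertices, we obtain the condition on residues above. For
$j=1$ the number $c_p$ is itself the residue. This gives the
isomorphism.

Finally, $\rho_p(a)=0$ means that $\phi_p=0$, and $\rho_e(a)=0$ means
that both residues along $\alpha_e=0$ vanish.
\end{proof}

Now let $\G$ be the graph of a GKM manifold $M$ over~$\Q$. The
components of fixed point sets of subtori contain fixed points and
have no odd cohomology~\cite[Lemma~2.2]{mp}. They are GKM manifolds
$M_F$ for quotient tori, with the faces $F$ as their graphs. Put
$M_F^\circ=M_F\setminus\bigcup_{E\subsetneq F}M_E$.

\begin{prop}
The part of $\T(F)$ of degree $n-n_F+i$ is isomorphic to
$H^{2i}(M_F^\circ/T;\Q)$.
\end{prop}
\begin{proof}
Dividing by $\tau_F$ and replacing $M$ by $M_F$, we may assume that
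$F=\G$. Remove the strata $M_E^\circ$, $E\ne\G$, from $M$ one at a
time, in order of increasing rank. The equivariant normal Euler class
of each stratum is not a zero divisor~\cite[Prop.~13.4]{ab}, so every
Gysin sequence splits into short exact sequences. Hence the
restriction
\[
  \HT(M)\to\HT(M_\G^\circ)=H^*(M_\G^\circ/T)
\]
is onto, and likewise each $\HT(M_E)\to\HT(M_E^\circ)$ is onto. It
follows that the kernel $K$ of the first map is the sum of the Gysin
images $\tau_E\HT(M_E)$ over $E\ne\G$.

Clearly $K$ contains $\sum_{E\ne\G}S\cdot\T(E)$. The reverse
inclusion follows from Theorem~\ref{tdec} with constant transversals
and the last statement of Lemma~\ref{lloc}~(b). By the same theorem,
$\T(\G)$ is a complement to~$K$.
\end{proof}

\section{Complexity one and sponges}\label{sone}
Let $\G$ be an oriented graph of complexity one, so that $r=n-1\ge2$.
Every face has complexity at most one. By Proposition~\ref{pcyc}, the
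generators in Theorem~\ref{tmain} are the Thom classes of faces and
the top cycles in $\partial F$ for the faces $F$ of complexity one.
The multiplication is combinatorial as well.

\begin{theo}\label{tposet}
For an orientable GKM graph of complexity one, the graded ring
$\HT(\G)$ is determined by the poset of faces.
\end{theo}
\begin{proof}
The poset determines the underlying graph and the valences of faces.
Let $L=H^2_T(\G)$ be the module of classes of degree one. By
Propositions~\ref{pbasis} and~\ref{pcyc},
\[
  L=\widetilde H_{n-2}(\partial\G;\kk)\oplus
  \bigoplus_{n_G=n-1}\kk\tau_G.
\]
Let $E$ be a vertex or an edge. The map $\rho_E\colon L\to V/W_E$ is
onto, since $L$ contains the constants~$V$. By Lemmas~\ref{lonto}
and~\ref{lloc}, its kernel $K_E$ is the sum of its kernels on the
summands above. So $K_E$ is spanned by the cycles in which $E$ does
not occur and by the $\tau_G$ with $E\not\subset G$.

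Thus $L$ and all $K_E$ depend on the poset only. The ring $\HT(\G)$
consists of the collections $g(p)\in\Sym(L/K_p)$ such that $g(p)$ and
$g(q)$ have the same image in $\Sym(L/K_e)$ for each edge $e$ from
$p$ to~$q$.
\end{proof}

We now write out the relations when $\G$ is in \emph{general
position}, that is, $(n-1)$-independent. The complex $Z=\partial\G$
is then called the \emph{sponge} of~$\G$. The proper faces through a
vertex $p$ correspond to the subsets of $X_p$ with at most $n-2$
elements. Hence $\T(F)=\kk\tau_F$ for $F\ne\G$, and the classes of
degree one are the cycles $z\in H_{n-2}(Z;\kk)$.

The link of $p$ in $Z$ is the subdivided $(n-3)$-skeleton of the
simplex with vertex set~$X_p$. Orient this simplex, and let $y_e$ be
the boundary of its oriented facet opposite to~$e$. The cycles $y_e$
generate the top reduced homology of the link, with the single
relation
\begin{equation}\label{esum}
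  \sum_{e\in X_p}y_e=0.
\end{equation}
The proof of Proposition~\ref{pcyc} identifies this homology
with~$V$. Under this identification $y_e$ is a unit multiple of
$\alpha_e$, and the value $z(p)$ is the cycle cut out by $z$ in the
link of~$p$.

If $e$ joins $p$ to $q$ and $f\in X_p\setminus e$, then $y_f$ and
$y_{\theta_e(f)}$ cut out the same cycle, up to sign, in the poset of
proper faces strictly containing~$e$. By~\eqref{epole},
$y_f\equiv\pm y_{\theta_e(f)}\bmod\alpha_e$. We may therefore
normalise the Thom classes so that
\[
  \tau_F(p)=\pm\prod_{e\in X_p\setminus X_p(F)}y_e,\qquad p\in F,
\]
where the signs are determined by $Z$ once one of them is chosen.

Consider the following three families of identities. Each coefficient
is computed at a vertex $p$ of the face concerned. Theorem~\ref{tdec}
shows that the coefficients $c_F$ and $c_D$ do not depend on this
vertex.

\smallskip
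(R1) Let $z,z'$ be cycles, with $z(p)=\sum z_ey_e$ and
$z'(p)=\sum z'_ey_e$. By~\eqref{esum},
\[
  z(p)z'(p)=-\sum_{\{e,f\}\subset X_p}(z_e-z_f)(z'_e-z'_f)\,y_ey_f.
\]
Hence $zz'=\sum_Fc_F\tau_F$, summed over the faces of rank $n-2$.
Here $c_F\tau_F(p)$ is the term of the right hand side with
$\{e,f\}=X_p\setminus X_p(F)$.

\smallskip
(R2) Let $F$ be a proper face, and let $z$ be a cycle such that
$z(p)=\sum_{f\in X_p(F)}\lambda_fy_f$ at one, and hence at every,
vertex $p\in F$. Then $\tau_Fz=\sum_Dc_D\tau_D$, summed over the
faces $D\subset F$ of rank $r_F-1$. Here
$c_D\tau_D(p)=\lambda_fy_f\tau_F(p)$, where $f$ is the edge of $F$ at
$p$ which is not in~$D$; in particular $c_D=\pm\lambda_f$.

\smallskip
(R3) Let $G\not\subset H$ be proper faces. Then
$\tau_G\tau_H=\sum_Eg_E$, summed over the components $E$ of
$G\cap H$, where the class $g_E$ equals $\tau_G\tau_H$ on $E$ and
vanishes elsewhere. Let $d_E=n-r_G-r_H+r_E$ be the number of edges at
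$p\in E$ which lie neither in $G$ nor in~$H$. By~\eqref{eexch},
\[
  g_E=\begin{cases}
  \pm\tau_E\,\tau_{G\vee H}&\text{if }d_E\ge2,\\
  \tau_E\,z+\sum_Dc_D\tau_D&\text{if }d_E=1,\\
  \pm\tau_E&\text{if }d_E=0.
  \end{cases}
\]
Applying $\rho_E$, we see that the signs do not depend on~$p$. In the
middle case $g_E(p)=\ell(p)\tau_E(p)$, where $\ell(p)=\pm y_e$ for
the edge $e$ outside $G\cup H$. The residue of $\ell(p)$ modulo $W_E$
does not depend on $p\in E$, and $z$ is any cycle with this residue.
The $c_D$ are computed as in~(R2), with $E$ and $\ell(p)-z(p)$ in
place of $F$ and~$z(p)$.

\begin{theo}\label{tsponge}
Let $\G$ be an orientable GKM graph of complexity one in general
position, with sponge~$Z$. Then $\HT(\G)$ is the quotient of the
polynomial ring
\[
  \Sym\bigl(H_{n-2}(Z;\kk)\bigr)\otimes\kk[\tau_F\colon F\ne\G]
\]
by the relations {\rm(R1)--(R3)}.
\end{theo}
\begin{proof}
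The displayed ring is $\Sym\T$ modulo $[1]=1$. We check the
assumption of Lemma~\ref{lrew} for a pair $(a,b)$ of non-zero classes
with $\rho_G(b)=0$; note that $\deg b>0$. If $a=1$, or if $a$ is a
cycle and $b=\tau_H$, then $\deg b>\deg a$, and we interchange the
factors. If both are cycles, we use~(R1). If $a=\tau_G$ with
$G\ne\G$, we use~(R2) or~(R3). In these two relations every term on
the right is the Thom class of a face strictly contained in $G$,
multiplied by a generalised Thom class (possibly~$1$).
\end{proof}

\begin{exam}
The $T^3$-action on the Grassmannian of $2$-planes in $\C^4$ is in
general position and is not $4$-independent. Its sponge is the
surface of an octahedron together with the three equatorial squares,
so $H_2(Z;\kk)\cong\kk^4$. Corollary~\ref{cmod} gives the Hilbert
series
\[
  1+4t+\frac{11t^2}{1-t}+\frac{12t^3}{(1-t)^2}+\frac{6t^4}{(1-t)^3}
  =\frac{1+t+2t^2+t^3+t^4}{(1-t)^3},
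\]
in agreement with the Betti numbers of the Grassmannian.
\end{exam}

\section{Higher complexity and integer coefficients}\label{slim}
We first show that Theorem~\ref{tposet} does not extend to complexity
two. In particular, the intermediate degrees of~\eqref{eker} cannot
be described by the face poset.

\begin{exam}
Take the complete bipartite graph on vertices $p_i,q_j$, where
$i,j\in\Z/4$. Label the edge $p_iq_j$ by $\beta_{i+j}$ in both
directions, where
\[
  (\beta_0,\beta_1,\beta_2,\beta_3)=(x,\;x+y,\;y,\;x+\lambda y),
  \qquad\lambda\in\Z\setminus\{0,1\}.
\]
This is an orientable GKM graph of complexity two over $\Q$, and its
face poset does not depend on~$\lambda$. After complexification, the
space of classes of degree one splits under the symmetry
$p_i\mapsto p_{i+1}$, $q_j\mapsto q_{j-1}$. An eigenvector has the
form $g(p_i)=\eta^iP$, $g(q_j)=\eta^{-j}Q$ with $\eta^4=1$. The
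congruences say that $\eta^mP-Q\in\C\beta_m$ for all~$m$.

For $\eta=1$ we get $P=Q$, and for $\eta=-1$ we get $P=Q=0$. For
$\eta^2=-1$, write $P-Q=sx$ and $-P-Q=ty$. The remaining two
conditions are $t=\eta s$ and $\eta t=\lambda s$. Thus $H^2_T(\G)$
has dimension $4$ if $\lambda=-1$, and dimension $2$ otherwise.
\end{exam}

Generalised Thom classes have degree at most~$n$. Our last result
shows that, without unimodularity, no choice of generators in these
degrees can work over~$\Z$.

\begin{theo}
For each $d\ge2$ there is an orientable GKM graph over $\Z$ of
valence $n=2d(d+3)$, with primitive labels, such that the $S$-algebra
$\HT(\G)$ is not generated by classes of degree less than
$N=d(d+1)(d+2)/3$. Here $N>n$ for $d\ge6$, and $N/n\to\infty$ as
$d\to\infty$.
\end{theo}
\begin{proof}
Put $m=\binom{d+2}2-1$ and $S=\Z[x,y,a_1,b_1,\ldots,a_m,b_m]$. We use
the $n=4m$ labels $x-2a_i$, $y-2b_i$, $a_i$, $b_i$. Start with
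vertices $p,q,o_1,\ldots,o_m$, edges $po_i$ labelled $x-2a_i$, and
edges $o_iq$ labelled $y-2b_i$. Take two copies of this graph, and
join each vertex to its copy by one edge for each label missing at
that vertex. Every label now occurs exactly once at every vertex, so
we have a GKM graph~$\G$. It is bipartite, and therefore orientable.

The differences $g(p)-g(q)$, $g\in\HT(\G)$, form the ideal
\[
  I=\bigcap_{i=1}^m(x-2a_i,\,y-2b_i).
\]
Indeed, they lie in~$I$. Conversely, given values at $p$ and $q$ with
difference in $I$, we can choose values at the $o_i$ and repeat all
values on the second copy. For any ideal $J$, the classes with
$g(p)-g(q)\in J$ form an $S$-subalgebra. Take $J=(2)+(x,y)^{d+1}$. It
is enough to show that $I\not\subset J$, while all elements of $I$ of
degree less than $N$ lie in~$J$.

Let $\Delta(x,y)$ be the determinant formed by the values of the
$m+1$ monomials of degree at most $d$ in two variables at the points
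$(x,y),(a_1,b_1),\ldots,(a_m,b_m)$. It is homogeneous of degree
$\sum_{j\le d}j(j+1)=N$, and the terms in its expansion are distinct
monomials with coefficients $\pm1$. The polynomial
$2^d\Delta(x/2,y/2)$ lies in~$I$. Modulo $2$ it equals the part of
$\Delta$ of degree $d$ in $x,y$, which is non-zero. Hence
$I\not\subset J$.

Next we claim that, modulo $2$, the polynomial $\Delta$ has no
non-constant factor $h$ independent of $x,y$. By symmetry we may
assume that $h$ involves $a_m$ or~$b_m$. Work over the field
$\Phi=\F_2(a_1,b_1,\ldots,a_{m-1},b_{m-1})$. For each $s$, any
$\binom{s+2}2$ or fewer of the points $(a_i,b_i)$ impose independent
conditions on polynomials of degree at most~$s$, since the relevant
minors are again sums of distinct monomials. So the polynomials of
degree at most $d$ vanishing at the first $m-1$ points have a basis
$g_1,g_2$ over $\Phi$, and
\[
  \Delta=c\,\bigl(g_1(x,y)g_2(a_m,b_m)-g_2(x,y)g_1(a_m,b_m)\bigr),
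  \qquad c\in\Phi^\times.
\]
Thus $h$ gives a common factor of $g_1$ and $g_2$, of some degree $s$
with $1\le s\le d-1$. This factor vanishes at no more than
$\binom{s+2}2-1$ of the $m-1$ points. The two independent cofactors
vanish simultaneously at no more than $\binom{d-s+2}2-2$ of them.
These numbers add up to $m-1-s(d-s)<m-1$, a contradiction. The claim
follows.

Now suppose that $f\in I\setminus J$ is homogeneous. Write
$f=\sum f_j$, where $f_j$ is homogeneous of degree $j$ in $x,y$, and
put $u=\sum_{j\le d}2^jf_j$. Since $f\in I$, the substitution
$(x,y)=(a_i,b_i)$ makes $u$ divisible by $2^{d+1}$ for each~$i$.
Since $f\notin J$, the polynomial $u$ itself is not divisible
by~$2^{d+1}$. Divide $u$ by the largest possible power of $2$, and
reduce modulo~$2$. We obtain a non-zero polynomial of degree at most
$d$ in $x,y$ which vanishes at all $m$ points. It is proportional to
$\Delta$ over $\F_2(a_1,\ldots,b_m)$. By the claim and Gauss's lemma,
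it is a polynomial multiple of~$\Delta$. Hence $\deg f\ge N$, as
needed.
\end{proof}

\end{document}
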